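# A short proof of the tight gap between anonymous pricing and the ex ante relaxation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alaei, Hartline, Niazadeh, Pountourakis and Yuan determined the worst-case ratio $\rho\approx2.718$ between the ex ante relaxation and the best anonymous price, for one item and independent regular buyers. We give a short, self-contained proof. A telescoping sum turns the nonconvex pricing constraints into inequalities that are linear in the buyers' revenues, and one integration of these gives the sharp upper bound. An explicit $n$-buyer instance gives the lower bound $\rho-O(1/n)$. We also show that $2.7183<\rho<2.7184$, so the constant, usually quoted as $e$, is slightly larger than $e$.

## 1. The theorem

One item is offered to finitely many buyers with independent values $X_i\ge0$. For $q\in(0,1]$, let
$$
v_i(q)=\max\{p\ge 0:\Pr[X_i\ge p]\ge q\},\qquad R_i(q)=q\,v_i(q),
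$$
and let $R_i(0)=0$. The instance is *regular* if every revenue curve $R_i$ is concave. Atoms and unbounded supports are allowed. The revenues of anonymous pricing and of the ex ante relaxation are
$$
\mathrm{AP}=\sup_{p\ge0}\ p\Big(1-\prod_i\Pr[X_i<p]\Big),\qquad
\mathrm{EA}=\sup\Big\{\sum_iR_i(q_i):\ q_i\ge0,\ \sum_iq_i\le1\Big\}.
$$
For $p>1$ define
$$
\mathcal V(p)=p\ln\frac{p^2}{p^2-1},\qquad
\mathcal Q(p)=\int_p^\infty-\frac{\mathcal V'(v)}{v}\,dv,
$$
and put $\rho=1+\mathcal V(\mathcal Q^{-1}(1))$.

**Theorem.** *The supremum of $\mathrm{EA}/\mathrm{AP}$ over regular instances is $\rho$. More precisely:*

**(a)** *Every regular instance satisfies $\mathrm{EA}\le\rho\cdot\mathrm{AP}$.*

**(b)** *For every $n\ge1$, some regular instance with $n$ buyers has $\mathrm{EA}/\mathrm{AP}\ge\rho-(\rho^2-1)/n$.*

**(c)** *$2.7183<\rho<2.7184$.*

### Previous results

That the supremum equals $\rho$ is the main theorem of Alaei et al. [1]. It improved the factor 4 that Hartline and Roughgarden [2] had obtained for anonymous reserves against the optimal auction.

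Jin, Lu, Tang and Xiao [3] and Jin, Lu, Qi, Tang and Xiao [4] later found the tight ratio, about $2.62$, between anonymous pricing and two smaller benchmarks: sequential posted pricing and the optimal auction. Their proofs build on the reductions of [1], and their theorems do not bound $\mathrm{EA}$. Multi-unit and large-market variants are treated in [5, 6].

The only proof of the exact ex ante ratio that I know is that of [1]. Numbering below refers to its July 2015 version.

The upper bound there uses eight lemmas and passes through six mathematical programs. After relaxing the pricing constraints, it modifies the instance to make them all tight and solves for the sale probabilities. It then replaces each buyer by a continuum of buyers. This replacement loses revenue, and a two-variable inequality is needed to show that the freed supply makes up for the loss. The lower bound discretizes the relaxed program and then repairs the result to restore feasibility, using several coupled error parameters.

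### What is new

The main new ingredient is the following inequality. Normalize $\mathrm{AP}=1$, and suppose the ex ante solution earns $r_i$ from buyer $i$ at price $v_i$. Then
$$
\sum_{i:\,v_i\ge p}r_i\,e^{-\mathcal V(v_i)}\ \le\ 2-e^{-\mathcal V(p)}\qquad\text{for all }p>1.\tag{$\ast$}
$$
We prove $(\ast)$ by telescoping, and part (a) is a nonnegative linear combination of $(\ast)$ and the constraint $\sum_i q_i\le1$. There is no tightening of constraints, elimination of variables, replacement by a continuum, or trade of revenue against supply. In particular, Lemmas 3.3, 3.6 and 3.7 of [1] have no counterpart here.

The lower-bound instance has the single parameter $n$, needs no repair, and gives an explicit rate.

Part (c) makes precise the statement in [1] that $\rho$ "evaluates to $e$". That statement rests on a numerical evaluation, and the journal version writes $\rho\approx e$. The two numbers agree to three decimals but are not equal. Part (c) is not used in proving (a) or (b).

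### What is borrowed

The following ideas come from [1]:

- bounding a revenue curve by a chord;
- setting aside one unit of revenue and applying Bernoulli's inequality to the rest;
- the shape of the extremal instance;
- the derivative bound (1) below, which is essentially their Lemma 3.5, although here it is read off a power series.

Building a finite instance from increments of $\mathcal V$, and the dilogarithm formula for $\mathcal Q$, appear in [3]. No result of these papers is assumed below.

## 2. Reciprocal prices

We work with $u=1/p$. For $0\le u<1$, put
$$
V(u)=-\frac{\ln(1-u^2)}{u}=\sum_{k\ge1}\frac{u^{2k-1}}k,\qquad
Q(u)=\int_0^u yV'(y)\,dy=\sum_{k\ge1}\Big(\frac1k-\frac1{2k^2}\Big)u^{2k},
$$
with $V(0)=0$. Then $\mathcal V(p)=V(1/p)$, and the substitution $v=1/y$ gives $\mathcal Q(p)=Q(1/p)$.

Both $V$ and $Q$ increase continuously from $0$ to $\infty$. So there is a unique $t\in(0,1)$ with $Q(t)=1$, and
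$$
\rho=1+V(t).
$$
Differentiating the series and using $2u^{2k}\le u^{2k-1}+u^{2k}$ gives
$$
V'(u)\ \le\ 1+2u^2+2u^4+\cdots\ \le\ \frac1{1-u}.\tag{1}
$$

## 3. The upper bound

The cases $\mathrm{AP}=0$ (all values vanish) and $\mathrm{AP}=\infty$ are trivial, so scale the values to make $\mathrm{AP}=1$. Fix $q_i\ge0$ with $\sum_iq_i\le1$, and let $r_i=R_i(q_i)$. We must show that $\sum_ir_i\le\rho$.

Write $v_i=v_i(q_i)$ when $q_i>0$. Number the buyers with $q_i>0$ and $v_i>1$ as $1,\dots,N$, so that their reciprocal prices $u_i=1/v_i$ satisfy
$$
0<u_1\le\dots\le u_N<1.
$$
For these buyers, $q_i=r_iu_i$. Sums with a condition on $u_i$ range over these buyers only.

**Lemma 1.** *For each $k\le N$ we have $r_k\le1$ and*
$$
\prod_{i\le k}(1+r_iu_k)\le\frac1{1-u_k}.
$$

*Proof.* The anonymous price $p=v_k$ earns at least $v_kq_k=r_k$, so $r_k\le1$.

Let $i\le k$ and $z=\Pr[X_i\ge p]$. Since $p\le v_i$, we have $z\ge q_i$. If $z<1$, every $y\in(z,1]$ has $v_i(y)<p$. Concavity and $R_i(1)\ge0$ then give
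$$
py\ \ge\ R_i(y)\ \ge\ r_i\,\frac{1-y}{1-q_i}\ \ge\ r_i(1-y).
$$
Letting $y\downarrow z$ yields $pz\ge r_i(1-z)$, which also holds if $z=1$. Equivalently, buyer $i$ declines the price $p=1/u_k$ with probability $1-z\le1/(1+r_iu_k)$.

Since $\mathrm{AP}=1$, the probability that all buyers decline $p$ is at least $1-u_k$. Independence completes the proof. ∎

The next lemma is $(\ast)$.

**Lemma 2.** *For every $u\in[0,1)$,*
$$
\sum_{i:\,u_i\le u}r_i\,e^{-V(u_i)}\le2-e^{-V(u)}.\tag{2}
$$

*Proof.* Let $1,\dots,m$ be the buyers with $u_i\le u$. If $r_1+\dots+r_m\le1$, then (2) holds because $e^{-V}\le1$. Otherwise, let $j\le m$ be the first index with $r_1+\dots+r_j>1$, and put $s=r_1+\dots+r_{j-1}\le1$.

Set aside the first unit of revenue. What remains is
$$
x_j=s+r_j-1\in(0,r_j],\qquad x_i=r_i\quad(i>j).
$$
Since $s\le 1$ and $r_j\le1$, for every $y\ge0$ we have
$$
\begin{aligned}
\prod_{i\le j}(1+r_iy)&\ge(1+sy)(1+r_jy)\\
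&=(1+y)(1+x_jy)+(1-s)(1-r_j)y^2\ \ge\ (1+y)(1+x_jy).
\end{aligned}
$$
Let $P_k=\prod_{i=j}^k(1+x_i)$, with $P_{j-1}=1$. Bernoulli's inequality says that $(1+x)^y\le1+xy$ for $x\ge0$ and $0\le y\le1$. Together with the last display and Lemma 1, it gives, for $j\le k\le m$,
$$
(1+u_k)P_k^{\,u_k}\ \le\ (1+u_k)\prod_{i=j}^k(1+x_iu_k)\ \le\ \prod_{i\le k}(1+r_iu_k)\ \le\ \frac1{1-u_k}.
$$
By the definition of $V$, this says that $e^{-V(u_k)}\le1/P_k$.

The unit set aside contributes at most $1$ to the left side of (2). The rest telescopes, because $x_k/P_k=1/P_{k-1}-1/P_k$:
$$
\sum_{i\le m}r_ie^{-V(u_i)}\ \le\ 1+\sum_{k=j}^m\frac{x_k}{P_k}\ =\ 2-\frac1{P_m}\ \le\ 2-e^{-V(u_m)}\ \le\ 2-e^{-V(u)}.\qquad∎
$$

**Proof of (a).** On $[0,t]$ consider the weight
$$
w(u)=-\frac{d}{du}\Big[(t-u)e^{V(u)}\Big]=e^{V(u)}\big(1-(t-u)V'(u)\big).
$$
It is nonnegative by (1), and $\int_a^tw(u)\,du=(t-a)e^{V(a)}$. Multiply (2) by $w(u)$ and integrate over $[0,t]$:
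$$
\sum_{i:\,u_i\le t}r_i(t-u_i)\ \le\ 2t-\int_0^t\big(1-(t-u)V'(u)\big)\,du\ =\ t+tV(t)-Q(t)\ =\ t\rho-1.
$$
Each summand on the left equals $tr_i-q_i$. Every other buyer has $q_i=0$ or $v_i<1/t$, and hence $tr_i-q_i\le0$. Summing over all buyers gives
$$
t\sum_ir_i\ \le\ \sum_iq_i+t\rho-1\ \le\ t\rho.\qquad∎
$$

**Remark (the role of the discount).** One might hope to deduce the plainer bound $\sum_{u_i\le u}r_i\le1+V(u)$ from Lemma 1. This is impossible: the numbers $u_1=u_2=\frac12$, $r_1=1$, $r_2=\frac23$ satisfy the conclusions of Lemma 1, but $V(\frac12)=2\ln\frac43<\frac23$.

Discounting by $e^{-V}$ repairs the bound at no cost in the worst case. One unit of revenue at $u=0$, followed by revenue density $V'$, gives $1+\int_0^ue^{-V}V'=2-e^{-V(u)}$, which is equality in (2). The next section approximates this profile.

## 4. The lower bound

For $a,b>0$, let $T(a,b)$ be the distribution with
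$$
\Pr[X\ge p]=\frac b{b+p}\quad(0\le p\le1/a),\qquad\Pr[X>1/a]=0.
$$
Its revenue curve is $\min\{q/a,\ b(1-q)\}$, so it is regular. We use two immediate facts.

- At the sale probability $ab/(1+ab)\le ab$, its revenue is $b/(1+ab)$.
- It declines the price $1/u$ with probability $1/(1+bu)$ if $a\le u$, and with probability $1$ otherwise.

**Proof of (b).** Let $\varepsilon=(\rho-1)/n$, and define $0<a_1<\dots<a_n=t$ by $V(a_k)=k\varepsilon$. Put $\delta=Q(a_1)$, so that $0<\delta\le V(a_1)=\varepsilon$. Take the $n$ buyers
$$
T(\delta,1),\quad T(a_1,\varepsilon),\ \dots,\ T(a_{n-1},\varepsilon).
$$

*Anonymous pricing.* A price of at most $1$ earns at most $1$. Consider a price $1/u$ with $0<u<1$. At most $V(u)/\varepsilon$ indices $k$ have $a_k\le u$. So all buyers decline with probability at least
$$
\frac{(1+\varepsilon u)^{-V(u)/\varepsilon}}{1+u}\ \ge\ \frac{e^{-uV(u)}}{1+u}\ =\ 1-u.
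$$
Hence $\mathrm{AP}\le1$.

*Ex ante relaxation.* Give each buyer $T(a,b)$ the sale probability $ab/(1+ab)$. We have
$$
\varepsilon a_k\ \le\ \int_{a_k}^{a_{k+1}}yV'(y)\,dy\ =\ Q(a_{k+1})-Q(a_k),
$$
so these probabilities sum to at most $\delta+\sum_{k<n}\varepsilon a_k\le Q(t)=1$. They are therefore feasible, and
$$
\mathrm{EA}\ \ge\ \frac1{1+\delta}+\sum_{k<n}\frac{\varepsilon}{1+\varepsilon a_k}\ \ge\ \frac{\rho-\varepsilon}{1+\varepsilon}\ \ge\ \rho-(\rho+1)\varepsilon\ =\ \rho-\frac{\rho^2-1}n.\qquad∎
$$

Parts (a) and (b) show that the worst-case ratio is exactly $1+\mathcal V(\mathcal Q^{-1}(1))$.

## 5. The numerical value

**Proof of (c).** Let $\mathrm{Li}_2(x)=\sum_{k\ge1}x^k/k^2$. The series in Section 2 gives
$$
Q(u)=-\ln(1-u^2)-\tfrac12\mathrm{Li}_2(u^2).
$$
We evaluate this at $\sigma=\sqrt{25/32}<0.884$, using Euler's reflection formula
$$
\mathrm{Li}_2(x)=\frac{\pi^2}6-\ln x\,\ln(1-x)-\mathrm{Li}_2(1-x)\qquad(0<x<1).
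$$
The following values are each correct to within $5\cdot10^{-7}$. Eight terms of the series suffice for the last one.

| Quantity | Value |
|---|---|
| $\ln(32/7)$ | $1.519826$ |
| $\pi^2/6$ | $1.644934$ |
| $\ln(32/25)\,\ln(32/7)$ | $0.375184$ |
| $\mathrm{Li}_2(7/32)$ | $0.232043$ |

Thus $\mathrm{Li}_2(25/32)=1.037707$ to within $1.5\cdot10^{-6}$, and
$$
1.00097<Q(\sigma)<1.00098,\qquad1.71948<V(\sigma)<1.71949.
$$
Also, $\mathrm{Li}_2(x)\ge x$ gives $Q(0.85)\le-\ln0.2775-0.36125<0.93$. Hence $0.85<t<\sigma$.

Since $V'(u)=Q'(u)/u$ and $Q(t)=1$, it follows that
$$
0.00109<\frac{Q(\sigma)-1}{0.884}\ \le\ V(\sigma)-V(t)\ \le\ \frac{Q(\sigma)-1}{0.85}<0.00116.
$$
Therefore $1.7183<V(t)<1.7184$, which is (c). ∎

Since $e=2.71828\ldots<\rho$, part (b) shows that the literal inequality $\mathrm{EA}\le e\cdot\mathrm{AP}$ fails for some regular instances. The commonly quoted factor $e$ against the *optimal auction* remains valid, by the stronger bound of [4].
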